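\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Stability of Steiner bundles]
{Stability of Steiner bundles\\ on arbitrary projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

A {\it Steiner bundle} on $\PP^n$ is a vector bundle which is the
cokernel of an injective matrix of linear forms. These bundles occur in
the study of hyperplane arrangements \cite{dk}, of instantons \cite{ao}
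and of Hilbert schemes of points \cite{hui}. Their rank is at least $n$,
and Bohnhorst and Spindler \cite{bs} proved that every Steiner bundle of
rank $n$ is stable. For general bundles of higher rank see \cite{chs}.

The definition makes sense on any projective variety (cf.\ \cite{ms}),
and one would like to know if the theorem remains true there. Quadrics
were studied in \cite{soares}. The classical argument needs the Picard
group to be cyclic and the intermediate cohomology of line bundles to
vanish. Without these assumptions the results known to us concern a
single relation, that is, duals of syzygy bundles \cite{elm, rek}.

We prove that a Steiner bundle of rank $n$ is stable with respect to its
determinant on every normal complex projective variety of dimension $n$.
Nothing is assumed to be general, and the relations may belong to
unrelated ample classes. The main step is an extension of Siu's bigness
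criterion to higher cohomology, which we obtain from a finite dimensional
moment map. As an application we bound from below the sectional genus of
every subvariety, however singular, of more than half the dimension in a
smooth complete intersection.

On $\PP^n$, \cite{bs} also treats presentations whose generators have
different degrees. Our method does not cover these.

\begin{defn}\label{steiner.defn}
We work over $\CC$. Let $X$ be a normal projective variety of dimension
$n\geq 2$ and $L_1,\dots,L_c$ ample Cartier divisors, $c\geq 1$.
A {\it Steiner bundle} of rank $r$ is a locally free sheaf $E$ with a
presentation
$$
0\to \bigoplus_{i=1}^c\OO_X(-L_i)\to \OO_X^{\oplus (r+c)}\to E\to 0.
\eqno{(\ref{steiner.defn}.1)}
$$
We put $H=L_1+\cdots+L_c$, so that $\det E\cong\OO_X(H)$. The class
$c_n(E)$ is the sum of all monomials of degree $n$ in the $L_i$. It is
positive, hence $r\geq n$.

The {\it slope} of a torsion free sheaf $M$ is
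$$
\mu(M)=(c_1(M)\cdot H^{n-1})/\rank M.
$$
$E$ is {\it stable} (resp.\ {\it semistable}) if $\mu(M)<\mu(E)$
(resp.\ $\mu(M)\leq\mu(E)$) for every subsheaf $M\subset E$ with
$0<\rank M<r$.

We often use the same letter for a divisor, a bundle or a differential
form and for its pull back.
\end{defn}

\begin{say}[Subsheaves and exterior powers]{\ }\label{reduction}

Let $M\subset E$ be a subsheaf of rank $p$, where $0<p<n$. It defines a
rational section of the Grassmann bundle of $E$. Resolving this section
gives a birational morphism $\pi:X'\to X$, with $X'$ smooth and
projective, and a subbundle $M'\subset\pi^*E$ which agrees with $M$ at
the generic point. The quotient $\pi^*E/M'$ is globally generated, so
$$
\det M'\cong \OO_{X'}(H-A)
\quad\mbox{with $|A|$ base point free.}
$$
Outside a subset of codimension 2 in $X$, the map $\pi$ is an isomorphism
and $M'$ is the saturation of $M$. Therefore
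$$
(c_1(M)\cdot H^{n-1})\leq (H^n)-(A\cdot H^{n-1}).
\eqno{(\ref{reduction}.1)}
$$

Write $K=\bigoplus\OO(-L_i)$. Since (\ref{steiner.defn}.1) is locally
split, there is an exact sequence of vector bundles
$$
0\to C_p\to\cdots\to C_0\to \wedge^pE\to 0,
\qquad C_i=\Sym^iK\otimes\wedge^{p-i}\OO^{\oplus(r+c)}.
$$
Let $Y\to X'$ be any surjective morphism from a smooth projective variety
and $N$ an effective divisor on $Y$. The inclusion
$\det M'\subset\wedge^pE$ gives a nonzero section of
$\wedge^pE\otimes\OO_Y(N-H+A)$. Hence
$H^i(Y,C_i(N-H+A))\neq 0$ for some $0\leq i\leq p$. In other words, for
some $0\leq i\leq p$ and some indices $j_1,\dots,j_i$,
$$
H^i(Y,\OO_Y(N-G))\neq 0
\quad\mbox{where}\quad G=H-A+L_{j_1}+\cdots+L_{j_i}.
\eqno{(\ref{reduction}.2)}
$$

On $\PP^n$ one can run this argument with $\det M$ directly on $X$. Only
$i=0$ is possible, so $M$ has degree $\leq 0$ and stability follows. The
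next example shows that on other varieties the degree can be positive,
and in fact almost destabilizing.
\end{say}

\begin{exmp}\label{product.exmp}
Let $X=\PP^p\times\PP^q$ with $p+q=n$, let $H_1,H_2$ be the two
hyperplane classes, and take every $L_i$ equal to $H_1+H_2$.
Multiplication of binary forms gives inclusions of subbundles
$$
\OO(-H_1-H_2)^{\oplus c}\subset\OO(-H_2)^{\oplus(c+p)}
\subset\OO^{\oplus(c+n)}.
$$
Dividing by the first term we get a Steiner bundle $E$ of rank $n$ and a
subbundle $M$ of rank $p$ with $c_1(M)=cH_1-pH_2$. Thus
$$
(c_1(M)\cdot H^{n-1})=\frac pn\Bigl(1-\frac qc\Bigr)(H^n).
$$
For the polarization $H_1+yH_2$ the slopes of $M$ and $E$ are
proportional to $c-q/y$ and $c(p+q/y)/n$. So $E$ is unstable for
$y\gg0$, and the choice of $H$ in (\ref{steiner.defn}) matters.
\end{exmp}

We contradict (\ref{reduction}.2) by finding a metric on $\OO_Y(G-N)$
whose curvature is positive in sufficiently many directions. Two standard
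theorems are needed for this.

\begin{defn}\label{trace.defn}
Let $\omega$ be a K\"ahler form and $\alpha$ a real $(1,1)$-form on a
complex manifold. At each point $\alpha$ has real eigenvalues with
respect to $\omega$. Their sum is the {\it trace} $\tr_\omega\alpha$.
\end{defn}

\begin{thm}[Bochner--Kodaira--Nakano, see {\cite[Ch.~VII]{dem}}]
\label{bkn.thm}
Let $(Y,\omega)$ be a compact K\"ahler manifold of dimension $n$, let $D$
be a divisor and $0\leq i<n$. Assume that $c_1(D)$ contains a smooth
closed real $(1,1)$-form such that, at every point, the sum of any $n-i$
of its eigenvalues is positive. Then $H^{n-i}(Y,\OO_Y(K_Y+D))=0$.
Equivalently, $H^i(Y,\OO_Y(-D))=0$.\qed
\end{thm}

\begin{defn}\label{kronecker.defn}
A {\it Kronecker module} $(U,W)$ consists of two finite dimensional
vector spaces and finitely many linear maps $\sigma_a:U\to W$.
A {\it submodule} is a pair of subspaces $(U',W')$ with
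$\sigma_a(U')\subset W'$ for every $a$. A module with $U,W\neq0$ is
{\it stable} if
$$
\dim W'\cdot\dim U>\dim W\cdot\dim U'
$$
for every submodule other than $(0,0)$ and $(U,W)$.
\end{defn}

\begin{thm}\cite[6.5]{king}\label{king.thm}
If $(U,W)$ is stable, then there are Hermitian metrics on $U$ and $W$
such that
$$
\sum_a\sigma_a\sigma_a^*=\mathrm{id}_W
\quad\mbox{and}\quad
\sum_a\sigma_a^*\sigma_a=\frac{\dim W}{\dim U}\,\mathrm{id}_U.
$$
\end{thm}

We can now state our theorem and its application.

\begin{thm}\label{main.thm}
Let $E$ be a Steiner bundle on a normal projective variety $X$ of
dimension $n\geq2$, and $H=c_1(E)$. Then every subsheaf $M\subset E$ of
rank $p$ with $0<p<n$ satisfies
$$
(c_1(M)\cdot H^{n-1})<\frac pn\,(H^n).
\eqno{(\ref{main.thm}.1)}
$$
In particular, every Steiner bundle of rank $n$ is stable.

If the $L_i$ in {\rm(\ref{steiner.defn}.1)} are only nef and $H$ is big,
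then {\rm(\ref{main.thm}.1)} holds with $\leq$ in place of $<$.
\end{thm}

\begin{cor}\label{ci.cor}
Let $V\subset\PP^{v+c}$ be a smooth complete intersection of dimension
$v$ and of degrees $d_1,\dots,d_c\geq2$. Put $e=\sum(d_i-1)$. Let
$Z\subsetneq V$ be any irreducible subvariety of dimension $k>v/2$, and
let $g$ be the geometric genus of its general linear curve section. Then
$$
2g-2>\Bigl(\frac{2k-v}{k}\,e-2\Bigr)\deg Z.
$$
\end{cor}

\begin{rem}
By (\ref{product.exmp}), the constant $p/n$ is optimal for all $p$ and
$n$. In the nef case equality is attained by the first summand of
$T_{\PP^p}(-1)\boxplus T_{\PP^{n-p}}(-1)$. For $k\leq v/2$ there is no
bound that grows with $e$, since smooth complete intersections of any
multidegree can contain a linear space of dimension $k$.

For $p=n-1$ the weak form of (\ref{main.thm}.1) can be deduced from Siu's
criterion \cite[2.2.15]{laz}, which says that $H-A$ is big if
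$n(A\cdot H^{n-1})<(H^n)$. For smaller $p$ we only have
$n(A\cdot H^{n-1})<(n-p)(H^n)$ to work with, and $H-A$ need not be
pseudoeffective.
\end{rem}

\begin{say}[Looking for a metric with small trace]{\ }\label{setup}

In (\ref{setup}--\ref{vanishing.cor}), $X'$ is any smooth projective
variety of dimension $n$, $H$ is a nef and big divisor, and $A$ is a
divisor such that $\OO(A)$ is generated by finitely many sections
$\sigma_a$. Let
$$
\alpha=\tfrac{\sqrt{-1}}{2\pi}\,\partial\bar\partial
\log\sum_a|\sigma_a|^2
$$
be the resulting semipositive form in $c_1(A)$.

If $\omega$ is a K\"ahler form, then the sum of any $n-i$ eigenvalues of
$\omega-\alpha$ is at least $n-i-\tr_\omega\alpha$. So we want the trace
to be small everywhere. If $H$ is ample and $\omega\in c_1(H)$, the
average of the trace is
$$
s=n(A\cdot H^{n-1})/(H^n).
$$
The equation $\tr_\omega\alpha=s$ is the $J$-equation. It is often
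unsolvable, the obstructions coming from subvarieties \cite{chen}. We can,
however, afford poles, since $N$ is arbitrary in (\ref{reduction}.2).
Singular solutions in the unstable case are studied in \cite{dms}, and
the relation between traces and Siu's criterion appears in \cite{pop}.
We need only an inequality, and we get it from the Fubini--Study form of
a well chosen subsystem of $|mH|$. (A finite dimensional moment map
approach to the $J$-equation itself is given in \cite{derkel}.)

For $m\gg0$, multiplication by the $\sigma_a$ makes
$$
U=H^0(X',\OO(mH-A))\neq0,\qquad W=H^0(X',\OO(mH))
$$
into a Kronecker module. We construct a chain of submodules
$$
(0,0)=(U_0,W_0)\subset(U_1,W_1)\subset\cdots\subset(U_\ell,W_\ell),
\qquad U_\ell=U.
$$
Given $(U_{j-1},W_{j-1})$ with $U_{j-1}\neq U$, consider the submodules
$(U_j,W_j)$ containing it with $u_j:=\dim U_j/U_{j-1}>0$. Choose one for
which
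$$
\kappa_j:=\dim(W_j/W_{j-1})/u_j
$$
is minimal and, subject to this, $u_j$ is minimal. The minimality of
$\kappa_j$ gives $\kappa_j\leq\kappa_{j+1}$, and $\kappa_1\geq1$ since
multiplication by a nonzero section is injective. By the choices made,
the successive quotients are stable. Put
$$
s_j=m(\kappa_j-1),\qquad\mbox{so that}\qquad 0\leq s_1\leq\cdots\leq s_\ell.
$$
The chain has two properties that we use.

First, take $D\in|A|$. By asymptotic Riemann--Roch for nef divisors
\cite[1.4.41]{laz},
$$
\dim W-\dim U\leq h^0(D,\OO_D(mH))
=\tfrac{m^{n-1}}{(n-1)!}(A\cdot H^{n-1})+O(m^{n-2}),
$$
and $\dim U=\frac{m^n}{n!}(H^n)+O(m^{n-1})$. Since $\sum u_j=\dim U$ and
$\sum u_j\kappa_j\leq\dim W$, we obtain
$$
\frac{\sum_j u_js_j}{\sum_j u_j}\leq s+o(1)
\quad\mbox{as $m\to\infty$.}
\eqno{(\ref{setup}.1)}
$$

Second, for every $j\geq 1$ and every $\kappa>\kappa_j$ there are
Hermitian metrics on $U_j$ and $W_j$ such that
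$$
\sum_a\|\sigma_au\|^2\leq\kappa\|u\|^2
\quad\mbox{and}\quad
\sum_a\|\sigma_a^*w\|^2\geq\|w\|^2
\eqno{(\ref{setup}.2)}
$$
for all $u\in U_j$ and $w\in W_j$. To see this, identify $U_j$ and $W_j$
with the direct sums of their successive quotients. The $\sigma_a$ become
block triangular. Make the summands orthogonal, and give the $i$th
summands of both spaces $t^i$ times the norms of (\ref{king.thm}). As
$t\to\infty$, the off-diagonal blocks tend to $0$ in orthonormal bases,
while the diagonal blocks stay fixed. So $\sum\sigma_a\sigma_a^*$ tends
to the identity and $\sum\sigma_a^*\sigma_a$ tends to an operator with
eigenvalues $\kappa_1,\dots,\kappa_j$. Take $t$ large and multiply the
norm of $W_j$ by a constant slightly bigger than $1$.

The inequalities (\ref{setup}.2) turn out to bound the trace at every
point.
\end{say}

\begin{prop}\label{trace.prop}
Let $U_j,W_j$ carry metrics satisfying {\rm(\ref{setup}.2)}. Let
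$Y\to X'$ be a surjective morphism from a smooth projective variety such
that the moving part of the pull back of $|W_j|$ is base point free. Let
$\theta$ be the pull back of the Fubini--Study form by the corresponding
morphism $Y\to\PP(W_j^*)$. Then
$$
\tr_\omega\alpha\leq\kappa-1
$$
for every K\"ahler form $\omega\geq\theta$ on $Y$.
\end{prop}

Proof. By continuity it is enough to work at a point $y$ outside the
fixed divisor. A unitary change of the $\sigma_a$ affects neither
$\alpha$ nor (\ref{setup}.2), so we may assume that $\sigma_a(y)=0$ for
$a\geq2$. Trivialize $\OO(A)$ near $y$ by $\sigma_1$. Trivialize
$\OO(mH)$ so that evaluation at $y$ is a functional of norm $1$ on $W_j$.
This also trivializes $\OO(mH-A)$, and all sections become functions.

Choose an orthonormal basis $w_0,w_1,\dots$ of $W_j$ such that
$w(y)=\langle w,w_0\rangle$ for all $w\in W_j$. Then $w_0(y)=1$ and
$w_b(y)=0$ for $b\geq1$. Writing $|df|^2$ for the form
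$\frac{\sqrt{-1}}{2\pi}df\wedge d\bar f$, we have at $y$
$$
\alpha=\sum_{a\geq2}|d\sigma_a|^2
\quad\mbox{and}\quad
\theta=\sum_{b\geq1}|dw_b|^2.
$$
By Cauchy--Schwarz, if $w\in W_j$ vanishes at $y$ then
$$
|dw|^2\leq\|w\|^2\,\theta\quad\mbox{at $y$.}
\eqno{(\ref{trace.prop}.1)}
$$

The vector $\sigma_a^*w_0$ represents the functional
$u\mapsto\sigma_a(y)u(y)$ on $U_j$, so it is zero for $a\geq2$. The
second inequality of (\ref{setup}.2) now says that
$\|\sigma_1^*w_0\|\geq1$. That is, evaluation at $y$ has norm at least
$1$ on $U_j$. Pick $u\in U_j$ with $u(y)=1$ and $\|u\|\leq1$. The section
$\sigma_1u\in W_j$ has value $1$ at $y$, hence $\|\sigma_1u\|\geq1$. By
the first inequality of (\ref{setup}.2),
$$
\sum_{a\geq2}\|\sigma_au\|^2\leq\kappa-1.
$$
For $a\geq2$ the section $\sigma_au$ vanishes at $y$ and its differential
there is $d\sigma_a$. So (\ref{trace.prop}.1) gives
$|d\sigma_a|^2\leq\|\sigma_au\|^2\omega$ at $y$. The form $|d\sigma_a|^2$
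has at most one nonzero eigenvalue, thus its trace is at most
$\|\sigma_au\|^2$. Summing over $a\geq2$ completes the proof.\qed

\begin{cor}\label{vanishing.cor}
Fix $m$ and $j\geq1$ in {\rm(\ref{setup})}, and let $F_j$ be the fixed
divisor of $|W_j|$ on $X'$. Let $0\leq p<n$, let $\tau$ be a rational
number with $s_j<\tau(n-p)$, and let $\epsilon>0$. Then there are a
smooth projective variety $Y$, a generically finite surjection
$f:Y\to X'$ and an effective divisor $N$ on $Y$ with the following
properties.
\begin{enumerate}
\item $H^i(Y,\OO_Y(N-G))=0$ for every $i\leq p$ and every divisor $G$ on
$X'$ such that $G-(\tau H-A)$ is nef.
\item $(N\cdot H^{n-1})\leq
\deg f\cdot\bigl(\frac{\tau}{m}(F_j\cdot H^{n-1})+\epsilon\bigr)$.
\end{enumerate}
\end{cor}

Proof. Choose $\kappa>\kappa_j$ and a rational number $0<\tau'<\tau$ with
$$
m(\kappa-1)<\tau'(n-p)
\quad\mbox{and}\quad(\tau-\tau')(H^n)\leq\epsilon.
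$$
By Kodaira's lemma and resolution of singularities, there is a smooth
projective birational model $X''\to X'$ on which
$$
mH\sim P+F\quad\mbox{and}\quad H\sim_{\QQ}B+F'.
$$
Here $F$ is the fixed part of the pull back of $|W_j|$, the moving part
is a base point free subsystem of $|P|$, $B$ is an ample $\QQ$-divisor,
$F'$ is an effective $\QQ$-divisor, and $F+F'$ has simple normal crossing
support. By Kawamata's covering lemma \cite[4.1.12]{laz} there is a
finite cover $Y\to X''$, with $Y$ smooth, on which
$$
N:=\tfrac{\tau'}{m}F+(\tau-\tau')F'
$$
becomes an integral divisor. On $X''$ we have
$(F\cdot H^{n-1})=(F_j\cdot H^{n-1})$ and $(F'\cdot H^{n-1})\leq(H^n)$.
This gives (2).

For $G$ as in (1), write
$$
G-N\sim_{\QQ}\tfrac{\tau'}{m}P+
\bigl[(\tau-\tau')B+(G-\tau H+A)\bigr]-A.
$$
The class in brackets is ample on $X''$, hence on $Y$. Let $\beta$ be a
K\"ahler form on $Y$ in this class and put
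$\omega=\frac{\tau'}{m}\theta+\beta$. Then $\omega-\alpha$ represents
$c_1(G-N)$. Applying (\ref{trace.prop}) to the K\"ahler form
$\frac{m}{\tau'}\omega\geq\theta$, we get
$$
\tr_\omega\alpha\leq m(\kappa-1)/\tau'<n-p.
$$
Since $\alpha\geq0$, the sum of any $n-i$ eigenvalues of $\omega-\alpha$
is at least $n-i-\tr_\omega\alpha$. This is positive for $i\leq p$, and
(1) follows from (\ref{bkn.thm}).\qed

\medskip

This is enough for semistability. For stability we also have to know that
a subsystem of $|mH|$ of almost full dimension has a small fixed divisor.
We use the rank one case of the Le Potier--Simpson estimate
(cf.\ \cite[3.3]{hl}), in the following form.

\begin{lem}\label{sections.lem}
Let $X$ be a normal projective variety of dimension $n\geq1$, $B$ a very
ample divisor and $D$ a Weil divisor. If
$d=(D\cdot B^{n-1})/(B^n)\geq0$, then
$$
h^0(X,\OO_X(D))\leq(B^n)\binom{\lfloor d\rfloor+n}{n}.
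$$
\end{lem}

Proof. On a curve,
$h^0(\OO_X(D))\leq\deg D+1\leq(\lfloor d\rfloor+1)\deg B$. If $n\geq2$,
a general $S\in|B|$ is a normal variety to which $D$ restricts as a Weil
divisor. Filter the sections of $\OO_X(D)$ by their order of vanishing
along $S$, which is at most $d$. By induction,
\begin{align*}
h^0(X,\OO_X(D))
&\leq\sum_{i=0}^{\lfloor d\rfloor}h^0(S,\OO_S(D-iB))\\
&\leq(B^n)\sum_{i=0}^{\lfloor d\rfloor}
\binom{\lfloor d\rfloor-i+n-1}{n-1}.
\end{align*}
The last sum equals $\binom{\lfloor d\rfloor+n}{n}$.\qed

\begin{say}[Proof of (\ref{main.thm})]{\ }

Construct $\pi:X'\to X$ and $A$ as in (\ref{reduction}), which does not
use the ampleness of the $L_i$. Apply (\ref{setup}) to $X',H,A$. By
(\ref{reduction}.1) we need to prove that $s\geq n-p$ if the $L_i$ are
nef and $H$ is big, and that $s>n-p$ if the $L_i$ are ample.

We claim that in both cases
$$
s_1\geq n-p\quad\mbox{for every $m\gg0$.}
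$$
Otherwise (\ref{vanishing.cor}) applies with $j=1$ and $\tau=1$. For each
divisor $G$ in (\ref{reduction}.2), the difference $G-(H-A)$ is a sum of
some of the $L_i$, so it is nef. Thus all the groups in
(\ref{reduction}.2) vanish, a contradiction. The claim and
(\ref{setup}.1) give $s\geq n-p$, which settles the nef case.

Assume now that the $L_i$ are ample and that $s=n-p$. Then
$$
((H-A)\cdot H^{n-1})=\tfrac pn(H^n).
$$
Fix a rational number $\eta>0$ such that every $L_i-\eta H$ is nef, and
put $\tau=1+\eta$. By (\ref{setup}.1), $s_1<\tau(n-p)$ for $m\gg0$. Let
$j=j(m)$ be the largest index with $s_j<\tau(n-p)$. Every $s_i$ is at
least $n-p$, so (\ref{setup}.1) gives
$$
\eta(n-p)\sum_{i>j}u_i\leq\sum_iu_i\bigl(s_i-(n-p)\bigr)=o(m^n).
$$
Consequently
$$
\dim W_j\geq\dim U_j=\tfrac{m^n}{n!}(H^n)-o(m^n).
$$

On the other hand, $X$ is normal, so $W_j$ embeds into
$H^0(X,\OO_X(mH-\pi_*F_j))$. Fix $b$ such that $bH$ is very ample on $X$
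and set $\phi=(F_j\cdot H^{n-1})/(H^n)$. Then $0\leq\phi\leq m$, and
(\ref{sections.lem}) with $B=bH$ gives
$$
\dim W_j\leq\tfrac{(m-\phi+bn)^n}{n!}(H^n).
$$
Comparing the two estimates we see that $\phi=o(m)$. We can therefore
choose $m$ and $\epsilon>0$ such that
$$
\tfrac{\tau}{m}(F_j\cdot H^{n-1})+\epsilon<\tfrac pn(H^n).
$$

Take $Y$ and $N$ from (\ref{vanishing.cor}) for these $m,j,\tau,\epsilon$,
and consider the groups in (\ref{reduction}.2). If $i\geq1$ then
$$
G-(\tau H-A)=(L_{j_1}-\eta H)+L_{j_2}+\cdots+L_{j_i}
$$
is nef, and the group vanishes by (\ref{vanishing.cor}.1). If $i=0$ then
$G=H-A$, and (\ref{vanishing.cor}.2) gives $((N-G)\cdot H^{n-1})<0$. Since
$H$ is nef, $\OO_Y(N-G)$ has no sections. This again contradicts
(\ref{reduction}.2), so $s>n-p$ and (\ref{main.thm}.1) holds.

Finally, if $E$ has rank $n$ then $\mu(E)=(H^n)/n$, and
(\ref{main.thm}.1) says that $\mu(M)<\mu(E)$.\qed
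\end{say}

\begin{say}[Proof of (\ref{ci.cor})]{\ }

Let $X$ be the normalization of $Z$ and $L$ the pull back of the
hyperplane class. Put $p=v-k$, so that $0<p<k$. Since $V$ is smooth, the
Jacobian matrix of its equations defines a Steiner bundle
$$
0\to\bigoplus_{i=1}^c\OO_X((1-d_i)L)\to\OO_X^{\oplus(v+c+1)}\to E\to0
$$
of rank $v+1$ on $X$, with $H=eL$.

On the smooth locus of $X$ let $J$ be the bundle of first jets of
$\OO_X(L)$. It has rank $k+1$ and $c_1(J)=K_X+(k+1)L$. The jets of the
homogeneous coordinates give a generically surjective map
$\OO^{\oplus(v+c+1)}\to J$. It factors through $E$, by the Euler formula
and the chain rule. Extend the kernel of $E\to J$ to a subsheaf
$M\subset E$. Then $M$ has rank $p$, and on the smooth locus $E/M$ is a
subsheaf of full rank in $J$. By (\ref{main.thm}),
$$
\bigl((K_X+(k+1)L)\cdot L^{k-1}\bigr)
\geq(c_1(E/M)\cdot L^{k-1})
>\Bigl(1-\frac pk\Bigr)e\deg Z.
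$$
The preimage in $X$ of a general linear curve section of $Z$ is a smooth
curve of genus $g$ which avoids the singular locus of $X$. By adjunction,
$2g-2=((K_X+(k-1)L)\cdot L^{k-1})$. Subtracting $2\deg Z$ from both sides
of the last inequality gives the result.\qed
\end{say}

\begin{thebibliography}{99}

\bibitem{ao} V.~Ancona and G.~Ottaviani,
\emph{Stability of special instanton bundles on $\PP^{2n+1}$},
Trans. Amer. Math. Soc. \textbf{341} (1994), 677--693.

\bibitem{bs} G.~Bohnhorst and H.~Spindler,
\emph{The stability of certain vector bundles on $\PP^n$},
Complex algebraic varieties (Bayreuth, 1990), Lecture Notes in Math.,
vol. 1507, Springer, 1992, 39--50.

\bibitem{chen} G.~Chen,
\emph{The $J$-equation and the supercritical deformed
Hermitian--Yang--Mills equation},
Invent. Math. \textbf{225} (2021), 529--602.

\bibitem{chs} I.~Coskun, J.~Huizenga and G.~Smith,
\emph{Stability and cohomology of kernel bundles on projective space},
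preprint, 2022.

\bibitem{dms} V.~Datar, R.~Mete and J.~Song,
\emph{Minimal slopes and bubbling for complex Hessian equations},
preprint, 2023.

\bibitem{dem} J.-P.~Demailly,
\emph{Complex analytic and differential geometry},
Institut Fourier, Grenoble, 2012.

\bibitem{derkel} R.~Dervan and J.~Keller,
\emph{A finite dimensional approach to Donaldson's $J$-flow},
Comm. Anal. Geom. \textbf{27} (2019).

\bibitem{dk} I.~Dolgachev and M.~Kapranov,
\emph{Arrangements of hyperplanes and vector bundles on $\PP^n$},
Duke Math. J. \textbf{71} (1993), 633--664.

\bibitem{elm} L.~Ein, R.~Lazarsfeld and Y.~Mustopa,
\emph{Stability of syzygy bundles on an algebraic surface},
Math. Res. Lett. \textbf{20} (2013), 73--80.

\bibitem{hui} J.~Huizenga,
\emph{Restrictions of Steiner bundles and divisors on the Hilbert scheme
of points in the plane}, Int. Math. Res. Not. (2013).

\bibitem{hl} D.~Huybrechts and M.~Lehn,
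\emph{The geometry of moduli spaces of sheaves}, 2nd ed.,
Cambridge Univ. Press, 2010.

\bibitem{king} A.~D.~King,
\emph{Moduli of representations of finite dimensional algebras},
Quart. J. Math. Oxford \textbf{45} (1994), 515--530.

\bibitem{laz} R.~Lazarsfeld,
\emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{ms} R.~M.~Mir\'o-Roig and H.~Soares,
\emph{Cohomological characterisation of Steiner bundles},
Forum Math. \textbf{21} (2009), 871--891.

\bibitem{pop} D.~Popovici,
\emph{Sufficient bigness criterion for differences of two nef classes},
Math. Ann. \textbf{364} (2016), 649--655.

\bibitem{rek} N.~Rekuski,
\emph{Stability of kernel sheaves associated to rank one torsion-free
sheaves}, Math. Z. \textbf{307} (2024).

\bibitem{soares} H.~Soares,
\emph{Steiner vector bundles on algebraic varieties},
Ph.D. thesis, Universitat de Barcelona, 2008.

\end{thebibliography}

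\end{document}
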